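\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\zav}{\hat{\zeta}}
\newcommand{\ze}{\zeta^{\bf e}}
\newcommand{\zo}{\zeta^{\bf o}}
\newcommand{\qrs}{q^f_{r,s}}
\newcommand{\hsum}{\sideset{}{'}\sum_{0<2b\leq d}}
\newcommand{\osum}{\sum_{\substack{r+s=k\\ r,s\geq 3\text{ odd}}}}

\title[Hecke eigenforms by telescoping]{Hecke eigenforms and modified\\ double zeta values by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

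\begin{abstract}
We give a short proof of Bachmann's formula for cuspidal Hecke eigenforms in terms of $q$-analogues of modified double zeta values. Once the period polynomial is written as a difference of two values of the Eichler integral, the sum in the formula telescopes. Neither Hecke operators on period polynomials nor continued fractions are needed. The same argument proves Bachmann's sum formula for these $q$-analogues in every weight $k\geq 3$, including the odd weights, where he had observed it numerically.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{B} Bachmann showed that the period polynomial relations of Gangl, Kaneko and Zagier \cite{GKZ} have a counterpart for the modified double zeta values
\[ \zav(r,s)=\sum_{0<m<n}\frac{1}{(m+n)^r n^s}\,,\qquad (r\geq 1,\ s\geq 2)\,. \]
The relation attached to the cusp form $\Delta$ of weight $12$, for instance, is
\begin{multline*}
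14\zav(3,9)+42\zav(4,8)+75\zav(5,7)\\
+95\zav(6,6)+84\zav(7,5)+42\zav(8,4)=\frac{1639}{176896}\,\zeta(12)\,.
\end{multline*}
He obtained these relations by letting $q\to1$ in a formula which expresses the cusp form itself through $q$-analogues $\zav_q(r,s)$ and $\zeta_q(k)$ (see Definition \ref{def:q}). The purpose of this note is to prove that formula directly.

Let $f=\sum_{n>0}a_nq^n$ be an element of the space $S_k$ of cusp forms of weight $k$ for $\SL_2(\Z)$, and put $L_f^*(s)=\int_0^\infty f(iy)y^{s-1}dy$. The restricted even period polynomial of $f$ is
\[ P^{ev,0}_f(X,Y)=\osum c_{r,s}X^{r-1}Y^{s-1}\,,\quad c_{r,s}=(-1)^{\frac{s-1}{2}}\binom{k-2}{s-1}L_f^*(s)\,. \]
As in \cite[Lemma 4.1]{B}, Hecke eigenforms are normalized, so that $T_nf=a_nf$.

\begin{theorem}[{\cite[Theorem 1.1]{B}}]\label{thm:1}
Let $f\in S_k$ be a Hecke eigenform, and let the numbers $\qrs$ and $\lambda_f$ be determined by
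\begin{align}
P^{ev,0}_f(X+Y,X)&=\sum_{\substack{r+s=k\\ r,s\geq1}}\binom{k-2}{r-1}\qrs X^{r-1}Y^{s-1}\,,\label{eq:qrs}\\
\lambda_f&=\frac{k-1}{2}\Bigg(\osum\frac{c_{r,s}}{r\,2^{r-1}}-L_f^*(1)\Bigg)\,.\notag
\end{align}
Put $R_f=\sum c_{r,s}R_{r,s}$, where the sum is over odd $r,s\geq3$ with $r+s=k$ and $R_{r,s}$ is the lower weight series \eqref{eq:R}. Then
\[ \frac{L_f^*(1)}{2(k-2)!}\,f(q)=\sum_{\substack{r+s=k\\ r,s\geq2}}\qrs\,\zav_q(r,s)-\lambda_f\,\zeta_q(k)-R_f(q)\,. \]
\end{theorem}

The series $R_f$ is, term by term, the one in \cite[Lemma 4.6]{B}. The proof in \cite{B} rests on Zagier's theorem (\cite{Z}, \cite{CZ}) that an explicit sum of matrices of determinant $n$ acts on period polynomials as $T_n$ does. It also uses the periods of the Eisenstein series and the non-vanishing of $L_f^*(1)$. Other sums of matrices with this property were given by Merel \cite{Me} and by Popa and Zagier \cite{PZ}. One can start instead from Manin's coefficients theorem \cite{Ma}, which is proved by expanding cusps into continued fractions and counting their convergents with a lemma of Heilbronn \cite{H}.

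Our proof uses none of these results. The Eichler integral of $f$ gives a function $D(b,d)$, of period $d$ in the variable $b$, such that
\[ P^{ev,0}_f(b,d)=D(b,d)-D(d,b)\,. \]
When this is inserted into the sum of the $\qrs\zav_q(r,s)$, the sum telescopes (Lemma \ref{lem:tel}). What is left consists of power sums, which produce $R_f$, and of sums of $D$ over a full period, which produce the Fourier coefficients of $f$.

The telescoping requires nothing of $D$ except periodicity. The choice $D(b,d)=d^{k-2}$ leads to the following.

\begin{theorem}\label{thm:2}
For every integer $k\geq3$ we have, with $E_k(q)$ as in \eqref{eq:E},
\[ \zeta_q(k)=2^{k-1}\sum_{\substack{r+s=k\\ r\geq1,\,s\geq2}}\zav_q(r,s)-E_k(q)\,. \]
\end{theorem}

For even $k$ this is \cite[Theorem 1.3]{B}. For odd $k$ it is recorded as a numerical observation in \cite[Remark 4.9]{B}. The limit $q\to1$ now gives \cite[Corollary 1.2 and Theorem 1.4]{B}, with no separate argument in odd weight.

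\begin{corollary}\label{cor:lim}
For every Hecke eigenform $f\in S_k$, respectively for every $k\geq3$,
\[ \sum_{\substack{r+s=k\\ r,s\geq2}}\qrs\,\zav(r,s)=\lambda_f\,\zeta(k)\,,\qquad 2^{k-1}\sum_{\substack{r+s=k\\ r\geq1,\,s\geq2}}\zav(r,s)=\zeta(k)\,. \]
\end{corollary}

Section \ref{sec:q} introduces the $q$-analogues and proves the telescoping identity. Section \ref{sec:per} constructs the function $D$ of a cusp form. In Section \ref{sec:proofs} we combine the two, and we close with examples and with remarks on where the ingredients come from.

\section{$q$-analogues as Lambert series}\label{sec:q}

We work in $\C[[q]]$ and write
\[ u_d=\frac{q^d}{1-q^d}=\sum_{a>0}q^{ad}\,,\qquad (d\geq1)\,. \]
Since $q^d$ divides $u_d$, each sum in this section has only finitely many terms contributing to a given power of $q$.

\begin{definition}\label{def:q}
For $k,r,s\geq1$ put
\begin{align*}
\zeta_q(k)&=\sum_{d>0}\frac{d^{k-1}}{(k-1)!}\,u_d=\sum_{n>0}\frac{\sigma_{k-1}(n)}{(k-1)!}\,q^n\,,\\
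\zav_q(r,s)&=\sum_{0<m<n}\ \sum_{b,e>0}\frac{b^{r-1}e^{s-1}}{(r-1)!\,(s-1)!}\,q^{(m+n)b+ne}\,.
\end{align*}
The parts of $\zeta_q(k)$ with $d$ even and with $d$ odd are denoted by $\ze_q(k)$ and $\zo_q(k)$.
\end{definition}

These are the series of \cite[Definition 2.1]{B}, with the rational functions appearing there expanded. With $d=b+e$ the exponent in $\zav_q(r,s)$ equals $(n-m)d+m(b+d)$. Summing over $n-m>0$ and $m>0$, we get for $r+s=k$
\begin{equation}\label{eq:lambert}
(k-2)!\,\zav_q(r,s)=\sum_{0<b<d}\binom{k-2}{r-1}b^{r-1}(d-b)^{s-1}\,u_du_{b+d}\,.
\end{equation}
The next lemma is the main step.

\begin{lemma}\label{lem:tel}
If $D\colon\Z_{>0}^2\to\C$ satisfies $D(b+d,d)=D(b,d)$, then
\[ \sum_{0<b<d}\big(D(b,d)-D(d,b)\big)u_du_{b+d}+\sum_{d>0}D(d,d)\,u_du_{2d}=\sum_{0<2b<d}D(d,b)\,u_d\,. \]
\end{lemma}

\begin{proof}
From $1+u_d^{-1}=q^{-d}$ we have $(1+u_b^{-1})(1+u_d^{-1})=1+u_{b+d}^{-1}$, that is,
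\begin{equation}\label{eq:add}
u_d\,(u_b-u_{b+d})=u_bu_{b+d}+u_{b+d}\,.
\end{equation}
Fix $d$, multiply by $D(b,d)$ and sum over $b>d$. By periodicity the left-hand side telescopes to $u_d\sum_{d<b\leq2d}D(b,d)u_b$. Shifting $b$ by $d$ in this sum and in the last sum on the right gives
\[ \sum_{b=1}^{d}D(b,d)\,u_du_{b+d}=\sum_{b>d}D(b,d)\,u_bu_{b+d}+\sum_{b>2d}D(b,d)\,u_b\,. \]
Now sum over $d$ and exchange the names of $b$ and $d$ on the right.
\end{proof}

The lower weight terms come from the formula for sums of powers, exactly as in \cite[Lemma 4.6]{B}. Let $B_j$ be the Bernoulli numbers, with $B_1=\frac12$. For $r,s\geq1$ and $k=r+s$ put
\begin{equation}\label{eq:R}
\begin{split}
R_{r,s}(q)={}&\sum_{j=1}^{r-1}\binom rj\frac{B_j\,(k-j-1)!}{r\,2^{r-j}(k-2)!}\,\zeta_q(k-j)-\frac{1}{2^r}\,\ze_q(k-1)\\
&+\sum_{\substack{0\leq j\leq r-1\\ 1\leq l\leq r-j}}\binom rj\binom{r-j}{l}\frac{(-1)^lB_j\,(k-j-l-1)!}{r\,2^{r-j}(k-2)!}\,\zo_q(k-j-l)\,.
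\end{split}
\end{equation}
A prime on a sum over the pairs $(b,d)$ with $0<2b\leq d$ means that the terms with $2b=d$ carry the factor $\frac12$.

\begin{lemma}\label{lem:power}
For $r,s\geq1$ and $k=r+s$ we have
\[ \hsum b^{r-1}d^{s-1}u_d=\frac{(k-1)!}{r\,2^r}\,\zeta_q(k)+(k-2)!\,R_{r,s}(q)\,. \]
\end{lemma}

\begin{proof}
Write $d=2N+\varepsilon$ with $\varepsilon\in\{0,1\}$. Since $\sum_{b=1}^Nb^{r-1}=\frac1r\sum_{j=0}^{r-1}\binom rjB_jN^{r-j}$, the factor multiplying $u_d$ on the left is
\[ \sum_{j=0}^{r-1}\binom rj\frac{B_j}{r\,2^{r-j}}\,(d-\varepsilon)^{r-j}d^{s-1}-(1-\varepsilon)\frac{d^{k-2}}{2^r}\,. \]
Insert $(d-\varepsilon)^{r-j}d^{s-1}=d^{k-j-1}+\varepsilon\sum_{l=1}^{r-j}\binom{r-j}{l}(-1)^ld^{k-j-l-1}$, multiply by $u_d$ and sum over $d$. The power $d^{k-1}$ gives the multiple of $\zeta_q(k)$, and the other terms are $(k-2)!$ times those of \eqref{eq:R}.
\end{proof}

\section{Period polynomials and Eichler integrals}\label{sec:per}

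We use only the following textbook facts on modular forms (see \cite[Chapter VII]{Se}). A non-zero cusp form $f(\tau)=\sum_{m>0}a_me^{2\pi im\tau}\in S_k$ has even weight $k\geq12$, and it satisfies $f(-1/\tau)=\tau^kf(\tau)$ and $a_m=O(m^{k/2})$. If $f$ is a Hecke eigenform, the $m$-th Fourier coefficient of the equation $a_nf=T_nf$ reads
\begin{equation}\label{eq:hecke}
a_na_m=\sum_{e\mid\gcd(m,n)}e^{k-1}a_{mn/e^2}\,.
\end{equation}

For $\operatorname{Im}z>0$ the Eichler integral of $f\in S_k$ is
\[ F(z)=-i\int_z^{i\infty}f(\tau)(\tau-z)^{k-2}d\tau=C\sum_{m>0}\frac{a_m}{m^{k-1}}e^{2\pi imz}\,,\quad C=\frac{i^{k-2}(k-2)!}{(2\pi)^{k-1}}\,, \]
where the series comes from termwise integration along $\tau=z+iy$. By the bound on $a_m$, it defines a bounded continuous function on $\operatorname{Im}z\geq0$. For real $x$ and integers $b,d>0$ put
\[ \Phi(x)=\frac{F(x)+F(-x)}{2}-F(0)\,,\qquad D_f(b,d)=d^{k-2}\,\Phi(b/d)\,. \]
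The function $\Phi$ is even, has period $1$ and vanishes on $\Z$.

\begin{lemma}\label{lem:rec}
For $f\in S_k$ we have $F(0)=-L_f^*(1)$ and
\[ P^{ev,0}_f(b,d)=D_f(b,d)-D_f(d,b)\,,\qquad (b,d>0)\,. \]
\end{lemma}

\begin{proof}
The substitution $\tau\mapsto-1/\tau$ gives $z^{k-2}F(-1/z)=-i\int_z^0f(\tau)(\tau-z)^{k-2}d\tau$, where all paths reach the cusps along the imaginary axis. Hence
\begin{align*}
F(z)-z^{k-2}F(-1/z)&=\int_0^\infty f(iy)(z-iy)^{k-2}dy\\
&=\sum_{s=1}^{k-1}(-i)^{s-1}\binom{k-2}{s-1}L_f^*(s)\,z^{k-1-s}\,.
\end{align*}
By continuity this also holds for real $z=x\neq0$. As $F$ is bounded, the limits $x\to0$ and $x\to\infty$ show that the terms $s=k-1$ and $s=1$ are $F(0)$ and $-F(0)x^{k-2}$. In particular $L_f^*(1)=-F(0)$. Moving these two terms to the left and taking even parts in $x$, we obtain
\[ \Phi(x)-x^{k-2}\Phi(1/x)=P_f^{ev,0}(x,1)\,. \]
Put $x=b/d$ and multiply by $d^{k-2}$.
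\end{proof}

\begin{lemma}\label{lem:sum}
For a Hecke eigenform $f\in S_k$ we have
\[ \sum_{0<b\leq d}D_f(b,d)\,u_d=L_f^*(1)\big((k-1)!\,\zeta_q(k)-f(q)\big)\,. \]
\end{lemma}

\begin{proof}
The sum $\sum_{b=1}^de^{\pm2\pi imb/d}$ is $d$ if $d\mid m$ and $0$ otherwise, so
\[ \sum_{b=1}^dD_f(b,d)=C\sum_{m>0}\frac{a_{dm}}{m^{k-1}}-d^{k-1}F(0)\,. \]
Multiply \eqref{eq:hecke} by $Cm^{1-k}$ and sum over $m$. Replacing $m$ by $em$ and writing $d=n/e$, we find
\[ a_nF(0)=\sum_{d\mid n}C\sum_{m>0}\frac{a_{dm}}{m^{k-1}}\,. \]
The coefficient of $q^n$ on the left-hand side of the lemma is therefore
\[ \sum_{d\mid n}\sum_{b=1}^dD_f(b,d)=\big(a_n-\sigma_{k-1}(n)\big)F(0)=L_f^*(1)\big(\sigma_{k-1}(n)-a_n\big)\,.\qedhere \]
\end{proof}

\section{Hecke eigenforms and the sum formula}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Write $P=P_f^{ev,0}$. Since $D_f(d,d)=D_f(2b,b)=0$, Lemmas \ref{lem:tel} and \ref{lem:rec} give
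\[ \sum_{0<b<d}P(b,d)\,u_du_{b+d}=\hsum D_f(d,b)\,u_d=\hsum\big(D_f(b,d)-P(b,d)\big)u_d\,. \]
Because $D_f(d-b,d)=D_f(b,d)$ for $0<b<d$ and $D_f(d,d)=0$, the terms $D_f(b,d)u_d$ on the right add up to half of the sum in Lemma \ref{lem:sum}. Thus
\begin{equation}\label{eq:main}
\frac{L_f^*(1)}{2}\big((k-1)!\,\zeta_q(k)-f(q)\big)=\sum_{0<b<d}P(b,d)\,u_du_{b+d}+\hsum P(b,d)\,u_d\,.
\end{equation}
This is the theorem in different notation. Indeed, Lemma \ref{lem:rec} shows that $P(b,d)=-P(d,b)$. Hence \eqref{eq:qrs} at $(X,Y)=(b,d-b)$ and \eqref{eq:lambert} turn the first sum on the right into
\[ -(k-2)!\sum_{\substack{r+s=k\\ r,s\geq1}}\qrs\,\zav_q(r,s)\,, \]
in which $q^f_{1,k-1}=P(1,0)=0$ and $q^f_{k-1,1}=P(1,1)=0$. By Lemma \ref{lem:power} the second sum is
\[ (k-1)!\osum\frac{c_{r,s}}{r\,2^r}\,\zeta_q(k)+(k-2)!\,R_f(q)\,. \]
Dividing \eqref{eq:main} by $(k-2)!$ and collecting the multiples of $\zeta_q(k)$ gives the stated formula.
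\end{proof}

The series in Theorem \ref{thm:2} is given, for all $k\geq 3$, by the same expression as in \cite{B}:
\begin{equation}\label{eq:E}
\begin{split}
E_k(q)={}&2^{k-2}\zeta_q(k-1)-\frac{2^{k-2}}{k-2}\,q\frac{d}{dq}\zeta_q(k-2)\\
&+\sum_{j=2}^{k-2}\frac{2^jB_j}{j!}\,\zeta_q(k-j)+\sum_{\substack{0\leq j\leq k-2\\ 1\leq l\leq k-j-1\\ (l,j)\neq(1,0)}}\frac{(-1)^l2^jB_j}{j!\,l!}\,\zo_q(k-j-l)\,.
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Apply Lemma \ref{lem:tel} to $D(b,d)=d^{k-2}$. The case $b=d$ of \eqref{eq:add} says that $u_du_{2d}=\frac12(u_d^2-u_{2d})$, and so
\[ \sum_{0<b<d}(d^{k-2}-b^{k-2})\,u_du_{b+d}=\hsum b^{k-2}u_d-\frac12\sum_{n>0}n^{k-2}u_n^2\,. \]
On the left, expand $d^{k-2}=(b+(d-b))^{k-2}$ and use \eqref{eq:lambert}. On the right, use Lemma \ref{lem:power} with $(r,s)=(k-1,1)$ and the identity $u_n^2=\frac1n\,q\frac{d}{dq}u_n-u_n$. After multiplication by $2^{k-1}/(k-2)!$ this gives
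\begin{multline*}
2^{k-1}\sum_{\substack{r+s=k\\ r\geq1,\,s\geq2}}\zav_q(r,s)=\zeta_q(k)+2^{k-1}R_{k-1,1}(q)\\
+2^{k-2}\zeta_q(k-1)-\frac{2^{k-2}}{k-2}\,q\frac{d}{dq}\zeta_q(k-2)\,.
\end{multline*}
By \eqref{eq:R}, the terms of weight $k-1$ in $2^{k-1}R_{k-1,1}$ are $\zeta_q(k-1)-\ze_q(k-1)-\zo_q(k-1)=0$, and its other terms form the second line of \eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lim}]
Put $q=e^{-h}$ and let $h\to0^+$. For $j\geq1$ the function $g_j(x)=\frac{x^j}{(j-1)!}\sum_{d>0}d^{j-1}e^{-dx}$ tends to $1$ as $x\to0^+$, being a Riemann sum, and to $0$ as $x\to\infty$. It is therefore bounded on $(0,\infty)$. For $r\geq1$ and $s\geq2$, dominated convergence gives
\[ h^{r+s}\zav_q(r,s)=\sum_{0<m<n}\frac{g_r((m+n)h)\,g_s(nh)}{(m+n)^rn^s}\longrightarrow\zav(r,s)\,, \]
and in the same way $h^k\zeta_q(k)\to\zeta(k)$. Since $a_n=O(n^{k/2})$ and $n$ has at most $2\sqrt n$ divisors, the $n$-th coefficients of $f$, $R_f$ and $E_k$ are $O(n^{k-3/2})$. These three series are thus $O(h^{1/2-k})$. Now multiply Theorems \ref{thm:1} and \ref{thm:2} by $h^k$.
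\end{proof}

\begin{ex}
For $f=\Delta=\sum_{n>0}\tau(n)q^n$ one has $P_\Delta^{ev,0}=\frac{691}{36}L^*_\Delta(1)\,p$ with $p(X,Y)=X^2Y^2(Y^2-X^2)^3$ (see \cite[Example 4.7]{B}). The coefficient of $q^5$ in \eqref{eq:main} gives
\begin{align*}
\tau(5)&=\sigma_{11}(5)-\tfrac{691}{18}\big(p(1,2)+p(1,5)+p(2,5)\big)\\
&=48828126-\tfrac{691}{18}\,(108+345600+926100)=4830\,.
\end{align*}
\end{ex}

\begin{ex}
The first odd case of Theorem \ref{thm:2} is
\[ \zeta_q(3)=4\zav_q(1,2)-2\zeta_q(2)+2q\frac{d}{dq}\zeta_q(1)+\frac12\zo_q(1)\,, \]
whose limit is $\zeta(3)=4\zav(1,2)$.
\end{ex}

\begin{remark}
The content of Section \ref{sec:per} is classical, and the proofs are included to make the argument complete. Up to a constant factor, the order of the variables and a multiple of $d^{k-2}$, the function $D_f$ is the even weighted Dedekind symbol of Fukuhara \cite{F}. Lemma \ref{lem:rec} is its reciprocity law, that is, the transformation law of the Eichler integral. Lemma \ref{lem:sum} evaluates the equation $T_nf=a_nf$ at the cusp $0$. This is also how Manin \cite{Ma} begins, and it is a special case of \cite[Theorem 1.3]{F}.
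\end{remark}

\begin{remark}
Read coefficientwise, \eqref{eq:main} is a form of Manin's coefficients theorem \cite[Section 1.3]{Ma}, so that theorem has been reproved along the way. Manin reduces the integral at each cusp $b/d$ to periods by running the Euclidean algorithm to its end, and he then needs Heilbronn's lemma to identify the terms which occur. We go in the opposite direction, from the polynomial to the periodic function, and Lemma \ref{lem:tel} takes the place of both steps. This is the part of the proof which we have not seen elsewhere. The identity \eqref{eq:add} behind it is the addition formula for the cotangent. It is a standard tool for multiplying Lambert series, and it underlies the shuffle decomposition in \cite[Section 3]{B2}. The idea of cancelling terms in sums over $ad+bc=n$ by such shifts goes back to Liouville; see Skoruppa \cite{Sk} for its use with Eisenstein series.
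\end{remark}

\end{document}
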